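# A short proof of polylogarithmic multicast delay inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhamidi, Rajagopal and Roch proved that a multicast routing tree with $n$ receivers, and the central moments of its link delays up to a fixed order $J$, can be recovered in polynomial time from $\mathrm{poly}(\log n)$ end-to-end samples. We give a short proof that relies on no tree-reconstruction theorem. Its tools are Chebyshev's inequality, the triangle inequality and the binomial theorem. The proof also improves both sample bounds. A brief supplement shows that $O(\log^3 n)$ samples suffice for every fixed $J$.

## 1. Introduction

### The theorem

Let $T$ be a tree with leaf set $L=\{0,1,\dots,n\}$, $n\ge2$, whose internal vertices have degree at least 3. There is no upper bound on the degrees or the diameter. The tree is rooted at the *source* $0$, and the other leaves are *receivers*.

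The edges carry independent random delays $Z_e\in[0,M]$ with $\operatorname{Var}Z_e\ge f>0$. For a vertex $v$, let $D_v$ be the sum of the delays on the path from $0$ to $v$, so $D_0=0$. A *sample* is an independent copy of $(D_a)_{a\in L}$. The bounds $f$ and $M$ are known. The tree and the delay distributions are unknown.

**Main Theorem** (Bhamidi, Rajagopal and Roch [2, Theorem 1]). *Fix $f,M,\varepsilon>0$ and $J\ge2$. There is a polynomial-time algorithm that, from $\mathrm{poly}(\log n)$ samples and with probability $1-o(1)$, recovers $T$ and estimates every central moment $\mathbb E(Z_e-\mathbb EZ_e)^j$, $2\le j\le J$, within $\varepsilon$.*

In [2] the delays are also assumed to come from a "regular" family, in which approximate moments determine an approximate distribution. That assumption serves only to convert moment estimates into distributions, and we do not need it.

### Previous results

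The best bounds I know for this problem, and the only proof I know of the whole theorem, are those of [2]. That proof has two parts.

* **The tree** is recovered from $O(\log^5 n)$ samples [2, Theorem 3]. Separate concentration arguments for short and long paths show that the empirical variances form a "distorted metric". The reconstruction theorem of Daskalakis, Mossel and Roch [5] is then invoked. Their algorithm finds bipartitions inside small balls and extends them to the whole tree. This line of work began with Erdős, Steel, Székely and Warnow [7]. Gronau, Moran and Snir [8] give another such algorithm, based on incremental insertion and edge contraction.

* **The moments** are recovered from $\omega(\Delta^{2J^2}\log n)$ samples [2, Theorems 4 and 5]. Here $\Delta=O(\log n)$ is the least number such that every edge lies on a leaf-to-leaf path with at most $\Delta$ edges. The proof expands moments along paths, uses an additional identity for odd orders, bounds the bias of the estimators, and tracks errors as they pass between edges and orders.

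Other work gives consistent recovery of the tree and its additive edge weights [6, 14], identifiability of the delay distributions [4], and topology inference from joint cumulants [15]. Mossel, Roch and Sly [12] obtain an $O(\log^2 n)$ sample bound for different models, namely Gaussian and reversible Markov models on balanced trees in the Kesten–Stigum regime.

### What is new

The proof rests on two observations.

1. All leaf-to-leaf variances, however long the path, can be estimated with the same small *relative* error. With such estimates, one four-point inequality defines a graph whose connected components are exactly the subtrees below a given vertex. This replaces both the short/long analysis and the theorem of [5].

2. Each edge is the intersection of two short leaf-to-leaf paths. Its central moments are fixed polynomials in the joint moments of the two corresponding delay differences. So each edge is estimated separately, and even and odd orders are treated alike.

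The underlying devices are classical. The variance metric appears in [2, 6], and four-point comparisons go back to Buneman [3]. The use of leaves close to an edge comes from [7]. Recursing on connected components is the scheme of the BUILD algorithm of Aho, Sagiv, Szymanski and Ullman [1]. Lemma 1 is the median-of-means method [9, 13]. Lemma 4 is a moment form of Kotlarski's lemma [10], a version of which is used for identifiability in [4]. The contribution is the short argument that combines them, particularly Lemma 3, and the improved bounds. Every lemma is proved below.

### Precise statement

Let $h(T)$ be the least $h$ such that, for every vertex $x$ and neighbour $y$, some path from $x$ beginning with the edge $xy$ reaches a leaf in at most $h$ steps. Clearly $h(T)\le\Delta$. Also
$$h(T)\le 1+\log_2 n .$$
Indeed, if no such path meets a leaf in its first $h-1$ steps, then at least $2^{h-1}$ paths of length $h$ begin with $xy$. They extend to distinct leaves on one side of $xy$, so $2^{h-1}\le n$.

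Dividing the delays by $M$, we assume from now on that $M=1$. This replaces $f$ by $f/M^2$, and accuracy $\varepsilon/\max(1,M)^J$ then suffices. Thus
$$f\le\operatorname{Var}Z_e\le \tfrac14 .$$
Running times count arithmetic operations and comparisons.

**Theorem A.** *Let $0<\varepsilon,\delta<1$, and let an integer $h\ge h(T)$ be given.*

*(a) From $k=O(f^{-3}h^2\log(n/\delta))$ samples, $T$ can be recovered with probability at least $1-\delta$, in time $O(n^2k+n^5)$.*

*(b) Given $T$ and $k=O_J(\varepsilon^{-2}h^{2J}\log(n/\delta))$ samples, the central moments of orders $2,\dots,J$ of all edges can be estimated within $\varepsilon$ with probability at least $1-\delta$, in time $O_J(n^2+nk)$.*

The Main Theorem follows by taking $h=1+\lfloor\log_2 n\rfloor$ and $\delta=1/n$, and running (a) and then (b) on separate samples. The bound for the tree improves from $\log^5n$ to $\log^3 n$. Once $T$ is known we may use $h=h(T)\le\Delta$, so the bound for the moments improves from $\Delta^{2J^2}\log n$ to $\Delta^{2J}\log n$.

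Sections 2–4 prove Theorem A.

## 2. Estimating a mean

**Lemma 1.** *Suppose $\operatorname{Var}\xi\le\sigma^2$. Divide $rm$ independent copies of $\xi$ into $r$ blocks of size $m$. With probability at least $1-2^{-r}$, the median of the block averages is within $4\sigma/\sqrt m$ of $\mathbb E\xi$.*

*Proof.* By Chebyshev's inequality, each block average misses by more than $4\sigma/\sqrt m$ with probability at most $1/16$. If the median misses, then at least $r/2$ blocks do. A union bound over sets of blocks bounds this probability by $2^r16^{-r/2}=2^{-r}$. ∎

## 3. Recovering the tree

Give each edge $e$ the length $\operatorname{Var}Z_e\in[f,\frac14]$, and let $W$ be the resulting path metric on the vertices of $T$. Put
$$\eta=\frac f{4h}\le\frac1{16}.$$

**Lemma 2.** *From $O(f^{-3}h^2\log(n/\delta))$ samples one can compute $\widehat W$ such that, with probability at least $1-\delta$,*
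$$|\widehat W(a,b)-W(a,b)|\le\eta\,W(a,b)\qquad\text{for all }a,b\in L.\tag{1}$$

*Proof.* Set $\widehat W(a,a)=0$. Fix leaves $a\ne b$ and write $w=W(a,b)\ge f$. From two samples $D,D'$ form
$$U=(D_a-D_b)-(D'_a-D'_b)=\sum_e\zeta_e ,$$
where $e$ runs over the path from $a$ to $b$ and $\zeta_e=\pm(Z_e-Z'_e)$. The $\zeta_e$ are independent, have mean zero, and satisfy $|\zeta_e|\le1$. Hence $\mathbb EU^2=2w$ and
$$\mathbb EU^4\le\sum_e\mathbb E\zeta_e^4+3\Big(\sum_e\mathbb E\zeta_e^2\Big)^2\le 2w+12w^2 .$$
So $U^2/2$ has mean $w$ and variance at most $w/2+2w^2$. This is at most $w^2/f$, since $w\ge f$ and $f\le\frac14$.

Apply Lemma 1 to $U^2/2$ with $m=\lceil16/(f\eta^2)\rceil$ and $r=\lceil\log_2(n^2/\delta)\rceil$, using the same $2rm$ samples for all pairs. A union bound over the at most $n^2$ unordered pairs gives (1). ∎

**The algorithm.** For a set $S$ of receivers, define a graph $G_S$ on $S$. Join distinct $a,b\in S$ if there are $c\in S$ and $d\in L\setminus S$ with
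$$(1-\eta)\big[\widehat W(a,c)+\widehat W(b,d)\big]>(1+\eta)\big[\widehat W(a,b)+\widehat W(c,d)\big].\tag{2}$$

If $|S|=1$, the tree built on $S$ is that single leaf. Otherwise, recursively build a tree on each connected component of $G_S$, and make the roots of these trees the children of a new vertex. (Stop with failure if $G_S$ is connected.) Start with $S=\{1,\dots,n\}$, and finally attach the source above the root.

Write $L_v$ for the set of receivers at or below a vertex $v$ of $T$.

**Lemma 3.** *Assume (1). If $S=L_v$ for an internal vertex $v$, then the components of $G_S$ are the sets $L_u$, where $u$ runs over the children of $v$.*

*Proof.* For $a,b,c\in S$ and $d\in L\setminus S$, write
$$t=W(a,c)+W(b,d),\qquad s=W(a,b)+W(c,d).$$

*Leaves below different children are never joined.* For such $a,b$, the path from $a$ to $b$ passes through $v$. So does the path from $c$ to $d$. By the triangle inequality,
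$$t\le W(a,v)+W(v,c)+W(b,v)+W(v,d)=s .$$
By (1), the left side of (2) is at most $(1-\eta^2)t$ and the right side is at least $(1-\eta^2)s$. So (2) fails.

*Leaves $a,b$ below the same child $u$, at most $2h$ steps apart, are joined.* Choose leaves $c$ and $d$ within $h$ steps of $v$, with $c$ reached through another child of $v$ and $d$ through the parent of $v$. Then $s\le4h\cdot\frac14=h$, and
$$t=W(a,u)+W(b,u)+2W(u,v)+W(c,d)\ge s+2f .$$
By (1), the left side of (2) minus the right side is at least
$$(1-\eta)^2(s+2f)-(1+\eta)^2s=2f(1-\eta)^2-4\eta s\ge 2f(1-\eta)^2-f>0 .$$

*Each $L_u$ is connected.* We show that $L_x$ is connected in $G_S$ for every $x$ at or below $u$, by induction from the leaves. This is trivial if $x$ is a leaf. Otherwise, for each child $y$ of $x$, the set $L_y$ is connected and contains a leaf within $h$ steps of $x$. These leaves are pairwise joined by the preceding paragraph, so $L_x$ is connected. ∎

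**Proof of Theorem A(a).** The initial set $\{1,\dots,n\}$ is $L_v$ for the unique child $v$ of the source. By Lemma 3 and induction, the algorithm returns $T$ whenever (1) holds. Lemma 2 gives the sample and probability bounds. Computing $\widehat W$ takes time $O(n^2k)$. The algorithm forms at most $n$ graphs, each with $O(n^4)$ tests of (2). ∎

## 4. Recovering the moments

For random variables $X,Y$, let $\mathbf m(X,Y)\in\mathbb R^{2J}$ be the vector of moments $\mathbb E[X^pY^q]$ with $0\le p<J$ and $q\in\{0,1\}$.

**Lemma 4.** *There are explicit polynomials $F_2,\dots,F_J$, depending only on $J$, with the following property. If $Z,A,B$ are independent and bounded, $X=Z+A$ and $Y=Z+B$, then*
$$\mathbb E(Z-\mathbb EZ)^j=F_j(\mathbf m(X,Y))\qquad(2\le j\le J).$$

*Proof.* Put $\bar Z=Z-\mathbb EZ$, $\mu_i=\mathbb E\bar Z^i$ and $\alpha_i=\mathbb E(A+\mathbb EZ)^i$. Since $B$ is independent of $X$, we have $\operatorname{Cov}(X^p,Y)=\mathbb E[X^p\bar Z]$. The binomial theorem applied to $X=\bar Z+(A+\mathbb EZ)$ therefore gives
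$$
\begin{aligned}
\mathbb E[X^p]&=\alpha_p+\sum_{i=1}^{p}\binom pi\mu_i\,\alpha_{p-i},\\
\mathbb E[X^pY]-\mathbb E[X^p]\,\mathbb E[Y]&=\mu_{p+1}+\sum_{i=0}^{p-1}\binom pi\mu_{i+1}\,\alpha_{p-i}.
\end{aligned}
$$
Start from $\alpha_0=1$ and $\mu_1=0$. For $p=1,\dots,J-1$ in turn, the first equation expresses $\alpha_p$, and then the second expresses $\mu_{p+1}$, as a polynomial in $\mathbf m(X,Y)$. ∎

**Proof of Theorem A(b).** Let $e=uv$ be an edge, with $u$ the parent of $v$. Choose leaves $a,b$ within $h$ steps of $v$, reached through two different neighbours of $v$ other than $u$. If $v$ is a leaf, take $a=b=v$. Choose $c,d$ in the same way at the other endpoint $u$. Then
$$
\begin{aligned}
D_a-D_c&=Z_e+(D_a-D_v)+(D_u-D_c),\\
D_b-D_d&=Z_e+(D_b-D_v)+(D_u-D_d).
\end{aligned}\tag{3}
$$
The four terms in parentheses involve pairwise disjoint sets of edges, none containing $e$.

Put $R=2h+1$, $X=(D_a-D_c)/R$ and $Y=(D_b-D_d)/R$. These variables are observable, lie in $[-1,1]$, and satisfy the hypothesis of Lemma 4 with $Z=Z_e/R$. Hence
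$$\mathbb E(Z_e-\mathbb EZ_e)^j=R^jF_j(\mathbf m(X,Y)).$$

Estimate each coordinate of $\mathbf m(X,Y)$ by Lemma 1 with $\sigma=1$, obtaining $\widehat{\mathbf m}$, and output $R^jF_j(\widehat{\mathbf m})$. Take $r=\lceil\log_2(4Jn/\delta)\rceil$. There are fewer than $2n$ edges, so with probability at least $1-\delta$ every coordinate for every edge has error at most $4/\sqrt m$.

Both $\mathbf m(X,Y)$ and $\widehat{\mathbf m}$ lie in $[-1,1]^{2J}$. On this cube the polynomials $F_j$ have a common Lipschitz constant $K=K(J)$ for the maximum norm. So every output has error at most $4KR^J/\sqrt m$, which is at most $\varepsilon$ for $m=\lceil(4KR^J/\varepsilon)^2\rceil$.

This uses $k=rm$ samples. For each edge, finding the four leaves takes time $O(n)$ and computing the estimates takes time $O_J(k)$. ∎

This completes the proof of Theorem A, and hence of the Main Theorem.

## 5. Supplement: an exponent independent of $J$

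This section is not needed for the Main Theorem. The concluding remarks of [2] ask for a better dependence on $J$. We remove the factor $h^{2J}$ by replacing each leaf in (3) with a weighted average of leaves. Such averages are a standard way to estimate hidden states on trees [11, 12].

**Theorem B.** *In Theorem A(b), $O_J(\varepsilon^{-2}\log(n/\delta))$ samples suffice. Consequently, the Main Theorem holds with $O(\log^3n)$ samples for every fixed $J$.*

*Proof.* For each ordered pair of adjacent vertices $x,y$, define an observable variable $Q_{xy}$. If $y$ is a leaf, let $Q_{xy}=D_y$. Otherwise fix two distinct neighbours $z,z'\ne x$ of $y$, and let $Q_{xy}=\frac12(Q_{yz}+Q_{yz'})$. All these variables can be computed in time $O(n)$ per sample.

We claim that $Q_{xy}-D_x=\sum_g\theta_gZ_g$, where $g$ runs over $xy$ and the edges beyond $y$, with $|\theta_g|\le1$ and $\sum_g\theta_g^2\le2$. This is clear if $y$ is a leaf. Otherwise it follows by induction from
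$$Q_{xy}-D_x=\pm Z_{xy}+\tfrac12(Q_{yz}-D_y)+\tfrac12(Q_{yz'}-D_y),$$
because the three terms involve disjoint sets of edges and $1+\frac24+\frac24=2$.

In (3), replace $D_a,D_b$ by $Q_{vy},Q_{vy'}$ for two distinct neighbours $y,y'\ne u$ of $v$. Replace $D_c,D_d$ in the same way at $u$. At an endpoint that is a leaf, change nothing. Call the two resulting differences $X$ and $Y$, without rescaling. They satisfy the hypothesis of Lemma 4 with $Z=Z_e$.

Each of $X,Y$ has the form $\sum_g\theta_gZ_g$ with $|\theta_g|\le1$ and $\sum_g\theta_g^2\le5$. So $\operatorname{Var}X\le\frac54$. Since $\exp(t)\le1+t+t^2$ for $|t|\le1$, we also have
$$\mathbb E\exp\big(\pm(X-\mathbb EX)\big)\le\prod_g\big(1+\theta_g^2/4\big)\le \exp(5/4).$$
The same bounds hold for $Y$.

On a first batch of samples, use Lemma 1 with $m=20$ to find numbers $x_0,y_0$ within $1$ of $\mathbb EX,\mathbb EY$. Condition on a successful outcome of this batch, and put $X'=X-x_0$ and $Y'=Y-y_0$. Lemma 4 still applies with $Z=Z_e$, since constants can be absorbed into $A$ and $B$.

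Now $\mathbb E\exp(\max(|X'|,|Y'|))\le4\exp(9/4)<40$. Therefore
$$\mathbb E\big[(X'^pY'^q)^2\big]\le C^2:=40\,(2J)!\qquad\text{whenever }p+q\le J.$$
On a second batch, Lemma 1 estimates each coordinate of $\mathbf m(X',Y')$ within $4C/\sqrt m$. The true and estimated vectors then lie in $[-5C,5C]^{2J}$, where the $F_j$ have a Lipschitz constant depending only on $J$. So $m=O_J(\varepsilon^{-2})$ gives accuracy $\varepsilon$.

Over all edges, Lemma 1 is used fewer than $4(J+1)n$ times, so $r=\lceil\log_2(4(J+1)n/\delta)\rceil$ suffices. Combining this with Theorem A(a) gives the second assertion. ∎
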